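\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rank}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\ot}{\otimes}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\tw}{\tilde\omega}
\newcommand{\tH}{\tilde H}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Entanglement cost of nuclear states in quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the entanglement cost of a normal state on two injective von Neumann algebras, provided the state is $p$-nuclear for some $p<1/3$. The cost is finite, equals the regularized entanglement of formation, and is the supremum of the costs of the finite-dimensional cutoffs of the state. This extends the Hayden--Horodecki--Terhal theorem to the vacuum of free scalar fields and of chiral conformal fields in two separated regions.

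Earlier versions of that theorem require a marginal of finite entropy, which is impossible on algebras of type III. In its place we use a continuity bound for the entanglement of formation that contains no dimension, energy or entropy, and that survives tensoring with an arbitrary state.
\end{abstract}

\section{Introduction}

The entanglement cost of a bipartite state is the rate at which two laboratories must spend Bell pairs to prepare many copies of it by local operations and classical communication (LOCC). The definition makes sense for any quantum system. In particular, one can ask for the cost of the vacuum of a quantum field, as seen in two regions a positive distance apart. The known coding theorems do not apply to this state. We prove one that does.

\paragraph{Entanglement cost}
In finite dimensions, Hayden, Horodecki and Terhal~\cite{HHT} expressed the cost $E_C$ through the entanglement of formation $E_F$ of~\cite{BDSW}:
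\begin{equation}\label{eq:hht}
E_C(\rho)=E_F^\infty(\rho):=\lim_{n\to\infty}\frac1nE_F(\rho^{\ot n}).
\end{equation}
The converse rests on the fact that a small error in the state changes $E_F$ by a small multiple of the logarithm of the dimension. Yamasaki, Kuroiwa, Hayden and Lami~\cite{YKHL} extended~\eqref{eq:hht} to density operators on separable Hilbert spaces with at least one marginal of finite entropy.

\paragraph{Quantum fields}
Quantum field theory is among the motivations of~\cite{YKHL}, but its local algebras lie outside that result. They are injective von Neumann algebras of type III~\cite{BDF}, on which every normal state has infinite entropy.

The natural remedy is to cut each side down to a finite-dimensional system and apply~\eqref{eq:hht} to the resulting state $\sigma$. As we will see, this leads to
\begin{equation}\label{eq:sandwich}
\sup_\sigma\inf_n\frac1nE_F(\sigma^{\ot n})\le E_C(\rho)\le\inf_n\sup_\sigma\frac1nE_F(\sigma^{\ot n}).
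\end{equation}
The problem is to exchange the supremum and the infimum. The block length needed to approach the cost of $\sigma$ may diverge as the cutoff is removed. The usual continuity bounds do not help, since the logarithm of the dimension may grow much faster than the error decays.

What is small in a field theory is the correlation between separated regions. Under the standard nuclearity conditions~\cite{BW,BDL90}, the vacuum is a signed sum of product states with rapidly decaying coefficients. We show that this is enough for equality in~\eqref{eq:sandwich}.

\paragraph{Summary}
Section~\ref{s:prior} reviews related results. Section~\ref{s:def} defines $E_F$ and $E_C$ for von Neumann algebras, along with a quasi-norm $\nu_p$ that measures nuclearity. Section~\ref{s:gap} introduces the \emph{cutoff gap}, which bounds the difference between the two ends of~\eqref{eq:sandwich}, and shows that it vanishes for nuclear states. The main step is the finite-dimensional inequality
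\[
E_F(\rho\ot\tau)\le E_F(\sigma\ot\tau)+C(\eta+\eta^{1/7}),\qquad\eta=\nu_p(\rho-\sigma),
\]
where $\tau$ is arbitrary and $C$ depends only on $p$ and an upper bound on $\nu_p(\rho)$. Section~\ref{s:main} states the coding theorem,
\[
E_C(\rho)=E_F^\infty(\rho)=\sup_\sigma E_C(\sigma)<\infty,
\]
and applies it to fields. Section~\ref{s:proof} completes its proof.

\section{Prior work}\label{s:prior}

The closest result is the theorem of~\cite{YKHL}, whose converse uses a semicontinuity bound of Shirokov~\cite{Shi22}. Finite local entropy is also assumed in the recent infinite-dimensional theorems on state merging~\cite{Yam} and on state preparation with negligible communication~\cite{Kur}. The continuity bounds of Nielsen~\cite{Nie} and Winter~\cite{Win} depend on the dimension, and their extension in~\cite{Shi22} depends on a local rank or energy.

For von Neumann algebras, LOCC transformations of pure states were analysed in~\cite{LSWW}, and the generalized quantum Stein lemma was proved in~\cite{Gao}. Neither gives the LOCC cost of a mixed state.

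In algebraic quantum field theory, the emphasis has been on bounding entanglement measures. Narnhofer~\cite{Nar} studied entanglement under the split and nuclearity properties. Hollands and Sanders~\cite{HS} obtained decompositions of the vacuum into product functionals from nuclearity, and used them to bound the relative entropy of entanglement. Panebianco and Wegener~\cite{PW} bounded the mutual information under modular $p$-nuclearity, and Longo and Xu~\cite{LX} proved that the canonical entanglement entropy of the chiral free fermion is finite. We borrow the decomposition from~\cite{HS,PW}. To our knowledge, no formula for the entanglement cost was known in this setting.

\section{Definitions and Background}\label{s:def}

Logarithms are natural, so a Bell pair counts as $\log2$. We write $\|\cdot\|$ for operator and vector norms, $\|\cdot\|_1$ for the trace norm or the norm of a functional, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

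\subsection{Finite dimensions}

For a bipartite vector $\phi$, let $E(\phi)$ be $\|\phi\|^2$ times the von Neumann entropy of its normalized marginal. For a positive operator $\rho$, not necessarily normalized,
\[
E_F(\rho)=\min\Big\{\sum_yE(\phi_y):\ \rho=\sum_y\phi_y\phi_y^*\Big\},
\]
where the sums are finite. This function is continuous and homogeneous. It is subadditive under both sums and tensor products, and it does not increase under local channels. In particular,
\begin{equation}\label{eq:sep}
E_F((\rho+\xi)\ot\tau)\le E_F(\rho\ot\tau)+(\tr\xi)\,E_F(\tau)
\end{equation}
for every state $\tau$ and every separable $\xi\ge0$.

A \emph{code} is a Hermitian operator $H$ on Alice's space with $\tr e^{-H}\le1$. By the nonnegativity of relative entropy, every code satisfies
\begin{equation}\label{eq:code}
E(\phi)\le\langle\phi,H\phi\rangle\quad\text{for all }\phi.
\end{equation}

\subsection{Von Neumann algebras}

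Alice and Bob hold von Neumann algebras $\cA$ and $\cB$. All states are normal, and a bipartite state is a state on $\cA\bar\ot\cB$. A channel is the predual of a normal unital completely positive map. A \emph{local channel} is a tensor product of two channels.

Throughout, $\cA$ and $\cB$ are injective. We use this in the equivalent form of semidiscreteness (see~\cite{Con} and~\cite[Chapter XV]{Tak}): given finitely many states $\alpha_j$ on $\cA$ and $\epsilon>0$, there are a channel $\Lambda$ from $\cA$ to a matrix algebra and a channel $\cR$ back such that $\|\cR\Lambda\alpha_j-\alpha_j\|_1<\epsilon$ for all $j$.

\begin{definition}
The cost $E_C(\rho)$ is the infimum of the rates $R$ for which LOCC protocols can turn a maximally entangled state of Schmidt rank at most $e^{nR}$ into a state $\tau_n$ with $\|\tau_n-\rho^{\ot n}\|_1\to0$. The parties start with no other entanglement.
\end{definition}

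The exact class of protocols will not matter. Our direct part uses one classical message of finite length. Our converse holds for every protocol that is a sum of products of completely positive maps.

\begin{definition}
A \emph{cutoff} of $\rho$, written $\sigma\prec\rho$, is its image under a local channel with finite-dimensional outputs. We set
\[
E_F(\rho)=\sup_{\sigma\prec\rho}E_F(\sigma).
\]
An \emph{exhaustion} of $\rho$ is a sequence of cutoffs $\rho_m=\Lambda_m\rho$ for which there are local channels $\cR_m$ with $\|\cR_m\rho_m-\rho\|_1\to0$.
\end{definition}

Product states span a dense subspace of the predual, so every state has an exhaustion. A tensor product of exhaustions is an exhaustion.

\begin{lemma}\label{lem:exh}
For every exhaustion, $E_F(\rho)=\lim_mE_F(\rho_m)$.
\end{lemma}
\begin{proof}
By definition $E_F(\rho_m)\le E_F(\rho)$. If $\sigma=\Lambda\rho$ is a cutoff, then $\Lambda\cR_m\rho_m\to\sigma$ in a fixed finite-dimensional space. Continuity and monotonicity give $E_F(\sigma)\le\liminf_mE_F(\rho_m)$.
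\end{proof}

Hence $E_F$ remains subadditive under tensor products, and
\[
E_F^\infty(\rho)=\lim_n\frac1nE_F(\rho^{\ot n})=\inf_n\frac1nE_F(\rho^{\ot n}).
\]
Our $E_F$ is an analogue of Shirokov's universal extension~\cite{Shi16}. It is the only extension from finite dimensions that is lower semicontinuous and monotone under local channels. Indeed, any such extension is at least $\sup_{\sigma\prec\rho}E_F(\sigma)$ and at most $\liminf_mE_F(\rho_m)$. On type I factors it therefore agrees with the usual continuous convex roof.

\subsection{Nuclearity}

\begin{definition}
For $0<p\le1$ and a Hermitian normal functional $\varphi$ on $\cA\bar\ot\cB$, let
\[
\nu_p(\varphi)=\inf\Big\{\Big(\sum_j|\lambda_j|^p\Big)^{1/p}:\ \varphi=\sum_j\lambda_j\,\alpha_j\ot\beta_j\Big\},
\]
where the $\lambda_j$ are real and the $\alpha_j,\beta_j$ are states. A state $\rho$ is \emph{$p$-nuclear} if $\nu_p(\rho)<\infty$.
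\end{definition}

Clearly $\|\varphi\|_1\le\nu_p(\varphi)$, and $\nu_p$ does not increase under local channels. The next proposition follows~\cite{HS,PW}, and we include its short proof.

\begin{proposition}\label{prop:qft}
Let $\cA\subset\cM\subset\cB'$ be von Neumann algebras on a Hilbert space. Let $\Omega$ be a cyclic and separating unit vector for $\cM$, with modular operator $\Delta$. Assume modular $p$-nuclearity, that is,
\[
\Delta^{1/4}a\Omega=\sum_jf_j(a)v_j\quad(a\in\cA),\qquad\sum_j\|f_j\|_1^p\|v_j\|^p<\infty,
\]
for some bounded functionals $f_j$ and vectors $v_j$. Then $a\ot b\mapsto\langle\Omega,ab\Omega\rangle$ extends to a $p$-nuclear state on $\cA\bar\ot\cB$.
\end{proposition}
\begin{proof}
For $b\in\cB\subset\cM'$ we have $\|\Delta^{-1/2}b^*\Omega\|=\|b\Omega\|$, and so $\|\Delta^{-1/4}b^*\Omega\|\le\|b\|$. Thus
\[
\langle\Omega,ab\Omega\rangle=\sum_jf_j(a)g_j(b),\qquad g_j(b)=\langle\Delta^{-1/4}b^*\Omega,v_j\rangle,\qquad\|g_j\|_1\le\|v_j\|.
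\]
The left side is normal in each variable, so we may replace $f_j$ and $g_j$ by their normal parts. Then $\sum_jf_j\ot g_j$ is a normal functional. It is positive on the algebraic tensor product, and hence is a state by Kaplansky's density theorem. Write each $f_j$ and each $g_j$ as a combination of four states, with coefficients bounded by its norm. Since the total is Hermitian, we may replace the resulting coefficients by their real parts.
\end{proof}

\section{The Cutoff Gap}\label{s:gap}

To compare $\rho^{\ot n}$ with $\sigma^{\ot n}$ for all $n$ at once, we measure what a cutoff loses in the presence of an arbitrary second state.

\begin{definition}
For $\sigma\prec\rho$, let $g(\rho,\sigma)$ be the least $g\in[0,\infty]$ such that
\begin{equation}\label{eq:gap}
E_F(\rho\ot\tau)\le E_F(\sigma\ot\tau)+g
\end{equation}
for all finite-dimensional bipartite states $\tau$. The \emph{cutoff gap} is $G(\rho)=\inf_{\sigma\prec\rho}g(\rho,\sigma)$.
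\end{definition}

\begin{lemma}\label{lem:tele}
For every $\sigma\prec\rho$, we have $E_F^\infty(\rho)\le E_F^\infty(\sigma)+g(\rho,\sigma)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:exh}, $E_F(\rho\ot\tau)=\sup_{\tau'\prec\tau}E_F(\rho\ot\tau')$. So~\eqref{eq:gap} holds for every state $\tau$ on injective algebras. Now replace the factors of $\rho^{\ot n}$ by $\sigma$ one at a time.
\end{proof}

The rest of this section shows that $G(\rho)=0$ for nuclear states. The work is to prove that a little product noise cannot lower $E_F$ by much, whatever the dimension.

\subsection{Codes with small commutators}

The rate at which an interaction changes entanglement is governed by its commutator with the logarithm of the marginal~\cite{Bra,VMV}. We need a nearly optimal code for which such commutators are bounded in operator norm. Write $\ad_Hx=[H,x]$.

\begin{lemma}\label{lem:code}
Let $\gamma$ be a state on a finite-dimensional space, with entropy $S(\gamma)$. Let $x_1,x_2,\dots$ be contractions, let $w_j>0$ satisfy $\sum_jw_j\le1$, and let $0<\kappa\le e^{-2}$. There is a code $H$ with $\tr\gamma H\le S(\gamma)+4\kappa$ and
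\[
\|\ad_H^qx_j\|\le2e\log^q\frac1{\kappa w_j}\qquad\text{for all $j$ and $q=1,2$.}
\]
\end{lemma}
\begin{proof}
The positive map $\mathcal E(Z)=\frac12\sum_jw_j(x_jZx_j^*+x_j^*Zx_j)$ does not increase the trace. With $u$ the maximally mixed state, put
\[
\pi=(1-2\kappa)\sum_{k\ge0}(2\kappa\mathcal E)^k\big((1-\kappa)\gamma+\kappa u\big),\qquad H=-\log\pi.
\]
Then $\pi$ is invertible, $\tr\pi\le1$, and $\pi\ge(1-2\kappa)(1-\kappa)\gamma\ge e^{-4\kappa}\gamma$. Operator monotonicity of the logarithm gives the bound on $\tr\gamma H$.

Fix $j$ and let $l=\log(1/(\kappa w_j))\ge2$. Since $\pi\ge2\kappa\mathcal E(\pi)$, both $x_j\pi x_j^*$ and $x_j^*\pi x_j$ are at most $e^l\pi$. Equivalently, $\|\pi^{\mp1/2}x_j\pi^{\pm1/2}\|\le e^{l/2}$. By the three lines theorem,
\[
\|e^{zH}x_je^{-zH}\|\le e^{l|\operatorname{Re}z|}\qquad(|\operatorname{Re}z|\le1/2).
\]
Cauchy's estimate on the circle $|z|=1/l$ gives $\|\ad_H^qx_j\|\le e\,q!\,l^q$.
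\end{proof}

\subsection{Removing product noise}

In this subsection Alice's and Bob's systems are finite dimensional. Fix $0<p<1/3$ and $M<\infty$. The letter $C$ denotes constants that depend only on $p$ and $M$.

\begin{proposition}\label{prop:noise}
Let $\rho$ be a state on $AB$ with $\nu_p(\rho)<M$, and let $\alpha,\beta$ be states on $A,B$. For every state $\tau$ on $A'B'$ and every $\eta>0$,
\[
E_F(\rho\ot\tau)+\eta E_F(\tau)\le E_F\big((\rho+\eta\,\alpha\ot\beta)\ot\tau\big)+C(\eta+\eta^{1/7}).
\]
\end{proposition}

We start from an optimal decomposition of the noisy state and filter out the noise continuously, keeping one fixed code for each vector. The part filtered out still carries $\tau$. Up to a commutator error, it therefore takes away at least $E_F(\tau)$ of code length per unit of trace.

\begin{proof}
\emph{Step 1: a reference operator.}
Write $\rho=\sum_j\lambda_j\alpha_j\ot\beta_j$ with $\lambda_j\neq0$, so that the numbers $\mu_j=(|\lambda_j|/M)^p$ sum to at most $1$. Let $u$ be maximally mixed on $A$. The operator
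\[
\Big(u^2+\alpha^2+\sum_j\mu_j^2\alpha_j^2\Big)^{1/2}
\]
is invertible. Its trace is at most $3$, because $Z\mapsto\tr Z^{1/2}$ is subadditive. Round its eigenvalues up to integer powers of $e$, and call the result $\omega_A=\sum_ke^{-k}P_k$, where the $P_k$ are spectral projections. Then $\omega_A\ge\alpha$ and $\omega_A^2\ge\mu_j^2\alpha_j^2$. Define $\omega_B$ in the same way, and put
\[
\omega=\omega_A\ot\omega_B,\qquad w=\tr\omega\le9e^2.
\]
Let $X_j=\mu_j\omega_A^{-1/2}\alpha_j\omega_A^{-1/2}$ and $Y_j=\mu_j\omega_B^{-1/2}\beta_j\omega_B^{-1/2}$. Then
\[
T:=\omega^{-1/2}\rho\,\omega^{-1/2}=\sum_jc_jX_j\ot Y_j\ge0,\qquad|c_j|=M\mu_j^{1/p-2}.
\]
Since $\|\mu_j\alpha_j\omega_A^{-1}\|\le1$, the three lines theorem gives $\|\omega_A^zX_j\omega_A^{-z}\|\le1$ for $|\operatorname{Re}z|\le1/2$. The same holds for $Y_j$. Put $X_{jr}=\sum_kP_{k+r}X_jP_k$ for $r\in\mathbb Z$, so that $\omega_A^zX_j\omega_A^{-z}=\sum_re^{-zr}X_{jr}$. Taking Fourier coefficients on the lines $\operatorname{Re}z=\pm1/2$ yields
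\[
\|X_{jr}\|\le e^{-|r|/2}.
\]

\medskip\noindent
\emph{Step 2: the filter.}
For $t>0$, let
\[
\sigma_t=\rho+t\omega,\qquad K_t=\int_0^\infty e^{-v\sigma_t}\,\omega\,e^{-v\sigma_t}\,dv.
\]
Thus $K_t\sigma_t+\sigma_tK_t=\omega$; that is, $2K_t$ is the symmetric logarithmic derivative of $\sigma_t$. Together with $\omega\le\sigma_t/t$, this gives
\begin{equation}\label{eq:K}
0\le K_t\le\frac1{2t},\qquad\tr K_t\sigma_t=\frac w2,\qquad\|\sigma_t^{1/2}K_t\|_2^2\le\frac w{4t}.
\end{equation}
Take an optimal decomposition $\sigma_\eta\ot\tau=\sum_y\phi_y(\eta)\phi_y(\eta)^*$, and solve $\phi_y'(t)=K_t\phi_y(t)$ on $(0,\eta]$. Both sides of
\begin{equation}\label{eq:ens}
\sum_y\phi_y(t)\phi_y(t)^*=\sigma_t\ot\tau
\end{equation}
solve $Z'=K_tZ+ZK_t$ and agree at $\eta$. Hence~\eqref{eq:ens} holds on $(0,\eta]$.

Let $\kappa=\min(\eta,e^{-2})$ and $\ell=\log(1/\kappa)$. Apply Lemma~\ref{lem:code} on $AA'$ to the normalized marginal of $\phi_y(\eta)$, with contractions $e^{|r|/2}X_{jr}$ and weights $\mu_j2^{-|r|}/3$. Call the resulting code $H_y$, and set
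\[
F(t)=\sum_y\langle\phi_y(t),H_y\phi_y(t)\rangle.
\]
By~\eqref{eq:code} and the lemma,
\begin{equation}\label{eq:ends}
F(t)\ge E_F(\sigma_t\ot\tau),\qquad F(\eta)\le E_F(\sigma_\eta\ot\tau)+4\kappa(1+\eta w).
\end{equation}
Steps 3--5 will show that
\begin{equation}\label{eq:rate}
F'(t)\ge wE_F(\tau)-C\ell\,t^{-5/6}.
\end{equation}
In those steps we fix $t$ and write $\sigma,K,\phi_y$ for the values at $t$.

\medskip\noindent
\emph{Step 3: commutator bounds.}
The codes need not commute with $\omega$. We repair this with a discrete version of the crossed product by the modular group~\cite{Tak}. Adjoin a register $\ell^2(\mathbb Z)$ with $N|n\rangle=n|n\rangle$ and shift $U|n\rangle=|n+1\rangle$. Put
\[
W=\sum_kP_k\ot U^k,\qquad\tH_y=W^*(H_y\ot1)W,\qquad\tw=\omega\ot e^{-N},\qquad\ts=\sigma\ot e^{-N}.
\]
All these operators preserve the vectors that are finitely supported in $n$, and we apply the unbounded ones only to such vectors. The operator $W$ is unitary, and $W\tw W^*=\omega_B\ot e^{-N}$. Therefore $\tH_y$ commutes with all powers of $\tw$.

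We also have $WX_{jr}W^*=X_{jr}\ot U^r$, so $\|\ad_{\tH_y}^qX_{jr}\|=\|\ad_{H_y}^qX_{jr}\|$. For $z\in\{0,1/4\}$ and $q\in\{1,2\}$, it follows that
\begin{equation}\label{eq:ad}
\big\|\ad_{\tH_y}^q(\omega^zT\omega^{-z})\big\|
\le2eM\sum_{j,r}\mu_j^{1/p-2}e^{-|r|/4}\Big(\ell+\log\frac3{\mu_j}+|r|\Big)^q\le C\ell^q.
\end{equation}
The last inequality uses $1/p-2>1$.

Now let
\[
\Gamma_y=[\tH_y,\ts]=\tw^{1/2}[\tH_y,T]\tw^{1/2}=\tw^{1/4}\big[\tH_y,\omega^{1/4}T\omega^{-1/4}\big]\tw^{3/4}.
\]
We claim that for all finitely supported vectors $\xi,\zeta$,
\begin{align}
|\langle\xi,\Gamma_y\zeta\rangle|&\le C\ell\,t^{-1/2}\,\|\ts^{1/2}\xi\|\,\|\ts^{1/2}\zeta\|,\label{eq:G1}\\
|\langle\xi,\Gamma_y\zeta\rangle|&\le C\ell\,\|\tw^{1/4}\xi\|\,\|\tw^{3/4}\zeta\|.\label{eq:G2}
\end{align}
The second bound is immediate from~\eqref{eq:ad}. The first is an operator form of Glaeser's inequality~\cite{Gla}. Indeed, $e^{\mathrm is\tH_y}Te^{-\mathrm is\tH_y}\ge0$ for real $s$, so Taylor's formula and~\eqref{eq:ad} give
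\[
T+\mathrm is[\tH_y,T]+C\ell^2s^2\ge0.
\]
Choosing $s$ of either sign with $C\ell^2s^2=t$, we get $\pm\mathrm i[\tH_y,T]\le\sqrt C\,\ell\,t^{-1/2}(T+t)$. This implies~\eqref{eq:G1}, because $\ts=\tw^{1/2}(T+t)\tw^{1/2}$.

\medskip\noindent
\emph{Step 4: the main term.}
Let $\Phi_y=\phi_y\ot L^{-1/2}\sum_{n=1}^L|n\rangle$. As $\tH_y=\sum_{k,l}P_kH_yP_l\ot U^{l-k}$ is a finite sum,
\begin{equation}\label{eq:Fprime}
F'(t)=2\operatorname{Re}\sum_y\langle K\phi_y,H_y\phi_y\rangle=\lim_{L\to\infty}2\operatorname{Re}\sum_y\langle K\Phi_y,\tH_y\Phi_y\rangle.
\end{equation}
Let $J_v=\tw^{1/2}e^{-v\ts}$. Rescaling $v$ separately for each $n$ shows that $\int_0^\infty J_v^*J_v\,dv=K$. By Duhamel's formula,
\[
[\tH_y,J_v]=-\tw^{1/2}\int_0^ve^{-(v-s)\ts}\,\Gamma_y\,e^{-s\ts}\,ds.
\]
Substitute $\tH_yJ_v=J_v\tH_y+[\tH_y,J_v]$ and integrate first over $v-s$. This gives
\begin{equation}\label{eq:split}
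\langle K\Phi_y,\tH_y\Phi_y\rangle=\int_0^\infty\langle J_v\Phi_y,\tH_yJ_v\Phi_y\rangle\,dv+I_y,
\end{equation}
where
\[
I_y=\int_0^\infty\langle Ke^{-s\ts}\Phi_y,\Gamma_ye^{-s\ts}\Phi_y\rangle\,ds.
\]

Write $WJ_v\Phi_y=\sum_n\chi_{yvn}\ot|n\rangle$. By~\eqref{eq:code} and monotonicity under local partial traces,
\[
\langle J_v\Phi_y,\tH_yJ_v\Phi_y\rangle=\sum_n\langle\chi_{yvn},H_y\chi_{yvn}\rangle\ge\sum_nE_F\big(\tr_{AB}\chi_{yvn}\chi_{yvn}^*\big).
\]
By~\eqref{eq:ens} and~\eqref{eq:K},
\[
\sum_{y,n}\int_0^\infty\tr_{AB}\chi_{yvn}\chi_{yvn}^*\,dv=(\tr K\sigma)\,\tau=\frac w2\,\tau.
\]
Since $E_F$ is convex and homogeneous, the first terms on the right of~\eqref{eq:split} sum to at least $\frac w2E_F(\tau)$. In view of~\eqref{eq:Fprime}, inequality~\eqref{eq:rate} will follow once we show that $\sum_y|I_y|\le C\ell\,t^{-5/6}$ for every $L$.

\medskip\noindent
\emph{Step 5: the error term.}
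We use~\eqref{eq:G1} on subspaces of small dimension and~\eqref{eq:G2} on their complements. Fix $\theta>0$. For $i\in\mathbb Z$, define projections on $AB$ as follows.
\begin{itemize}
\item $\Pi_i$ is the spectral projection of $\sigma$ for $(e^{-i-1},e^{-i}]$.
\item $Q_i$ is the spectral projection of $\omega$ for $(\theta e^{-i},\infty)$.
\item $\Theta_i$ is the projection onto the range of $\Pi_iQ_i$, and $\Theta_i'=\Pi_i-\Theta_i$.
\end{itemize}
Then $\rk\Theta_i\le\rk Q_i$ and $Q_i\Theta_i'=0$. Put $\tilde\Pi_i=\sum_n\Pi_{i-n}\ot|n\rangle\langle n|$, which is the spectral projection of $\ts$ for $(e^{-i-1},e^{-i}]$. Define $\tilde\Theta_i$ and $\tilde\Theta_i'$ by the same rule.

For $D=\sum_nD_n\ot|n\rangle\langle n|$ with each $D_n$ acting on $AB$, equation~\eqref{eq:ens} gives
\[
\tn D^2:=\sum_y\|D\Phi_y\|^2=\frac1L\sum_{n=1}^L\|D_n\sigma^{1/2}\|_2^2.
\]
In particular, $\tn{D\tilde\Pi_ie^{-s\ts}}\le\exp(-se^{-i-1})\,\tn{D\tilde\Pi_i}$. Set
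\begin{align*}
a_h&=e^{h/2}\,\tn{\ts^{1/2}K\tilde\Pi_h},&b_i&=e^{i/2}\,\tn{\ts^{1/2}\tilde\Theta_i},\\
a_h'&=e^{h/4}\,\tn{\tw^{1/4}K\tilde\Pi_h},&b_i'&=e^{3i/4}\,\tn{\tw^{3/4}\tilde\Theta_i'}.
\end{align*}
We expand
\[
I_y=\sum_{h,i}\int_0^\infty\big\langle K\tilde\Pi_he^{-s\ts}\Phi_y,\ \Gamma_y(\tilde\Theta_i+\tilde\Theta_i')e^{-s\ts}\Phi_y\big\rangle\,ds.
\]
Apply~\eqref{eq:G1} to the terms with $\tilde\Theta_i$, apply~\eqref{eq:G2} to those with $\tilde\Theta_i'$, and use the Cauchy--Schwarz inequality in $y$. The integral in $s$ contributes at most $e^{1+\min(h,i)}$. Thus
\[
\sum_y|I_y|\le C\ell\sum_{h,i}e^{\min(h,i)}\Big(t^{-1/2}e^{-h/2-i/2}a_hb_i+e^{-h/4-3i/4}a_h'b_i'\Big).
\]
In each of the two terms, the exponential factors multiply to at most $e^{-|h-i|/4}$. Young's inequality for sequences now gives, with $\ell^2$ norms on the right,
\begin{equation}\label{eq:young}
\sum_y|I_y|\le C\ell\big(t^{-1/2}\|a\|\,\|b\|+\|a'\|\,\|b'\|\big).
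\end{equation}

In each of these four norms, shifting the index by $n$ removes the register. By~\eqref{eq:K} and $\omega^{1/2}\le t^{-1/2}\sigma^{1/2}$,
\begin{align*}
\|a\|^2&=\sum_he^h\|\sigma^{1/2}K\Pi_h\sigma^{1/2}\|_2^2\le\|\sigma^{1/2}K\|_2^2\le w\,t^{-1},\\
\|a'\|^2&=\sum_he^{h/2}\|\omega^{1/4}K\Pi_h\sigma^{1/2}\|_2^2\le t^{-1/2}\|\sigma^{1/4}K\sigma^{1/4}\|_2^2\le t^{-1/2}\|\sigma^{1/2}K\|_2^2\le w\,t^{-3/2}.
\end{align*}
Summing a geometric series for each eigenvalue of $\omega$,
\[
\|b\|^2=\sum_ie^i\|\sigma^{1/2}\Theta_i\sigma^{1/2}\|_2^2\le\sum_ie^{-i}\rk Q_i\le2w/\theta.
\]
Finally, $\omega^{3/2}\le(\theta e^{-i})^{1/2}\omega$ on the kernel of $Q_i$, which contains the range of $\Theta_i'$. Hence
\[
\|b'\|^2=\sum_ie^{3i/2}\|\omega^{3/4}\Theta_i'\sigma^{1/2}\|_2^2\le\sum_ie^{i/2}\tr\omega^{3/2}\Theta_i'\le\theta^{1/2}\sum_i\tr\omega\Theta_i'\le\theta^{1/2}w.
\]
So the right side of~\eqref{eq:young} is at most $C\ell\,(t^{-1}\theta^{-1/2}+t^{-3/4}\theta^{1/4})$. The choice $\theta=t^{-1/3}$ proves~\eqref{eq:rate}.

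\medskip\noindent
\emph{Step 6: integration.}
Integrate~\eqref{eq:rate} over $[t,\eta]$, use~\eqref{eq:ends}, and let $t\to0$. We obtain
\[
E_F(\rho\ot\tau)+\eta wE_F(\tau)\le E_F(\sigma_\eta\ot\tau)+4\kappa(1+\eta w)+C\ell\,\eta^{1/6}.
\]
The last two terms are at most $C(\eta+\eta^{1/7})$. The operator $\omega-\alpha\ot\beta$ is separable and has trace $w-1$, so~\eqref{eq:sep} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:cont}
Let $\rho,\sigma$ be states on $AB$ with $\nu_p(\rho)<M$, and let $\eta=\nu_p(\sigma-\rho)$. For every state $\tau$ on $A'B'$,
\[
E_F(\rho\ot\tau)\le E_F(\sigma\ot\tau)+C(\eta+\eta^{1/7}).
\]
\end{corollary}
\begin{proof}
Assume $\sigma\ne\rho$. Write $\sigma-\rho=\sum_j\lambda_j\alpha_j\ot\beta_j$ with $\delta=(\sum_j|\lambda_j|^p)^{1/p}<\infty$. Put $\mu_j=(|\lambda_j|/\delta)^p$, $\alpha=\sum_j\mu_j\alpha_j$ and $\beta=\sum_j\mu_j\beta_j$. Since $|\lambda_j|\le\delta\mu_j^2$, the operator $\rho+\delta\,\alpha\ot\beta-\sigma$ is separable, and its trace is $\delta$. By~\eqref{eq:sep},
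\[
E_F\big((\rho+\delta\,\alpha\ot\beta)\ot\tau\big)\le E_F(\sigma\ot\tau)+\delta E_F(\tau).
\]
Combine this with Proposition~\ref{prop:noise}. The terms $\delta E_F(\tau)$ cancel, and we let $\delta$ tend to $\eta$.
\end{proof}

\subsection{Nuclear states have no gap}

\begin{proposition}\label{prop:gap}
If a state $\rho$ on $\cA\bar\ot\cB$ is $p$-nuclear for some $p<1/3$, then $G(\rho)=0$.
\end{proposition}
\begin{proof}
Write $\rho=\sum_j\lambda_j\alpha_j\ot\beta_j$ with $\sum_j|\lambda_j|^p<M^p$. By semidiscreteness, there are cutoffs $\rho_m=\Lambda_m\rho$ and local channels $\cR_m$ such that $\cR_m\Lambda_m(\alpha_j\ot\beta_j)=\alpha_j^m\ot\beta_j^m$, where $\alpha_j^m\to\alpha_j$ and $\beta_j^m\to\beta_j$ in norm for each $j$. The Jordan decompositions of the differences give
\[
\eta_m^p:=\nu_p(\cR_m\rho_m-\rho)^p\le2\sum_j|\lambda_j|^p\big(\|\alpha_j^m-\alpha_j\|_1^p+\|\beta_j^m-\beta_j\|_1^p\big).
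\]
By dominated convergence $\eta_m\to0$. In particular, $(\rho_m)$ is an exhaustion.

For any $k$, the states $\rho_k$ and $\Lambda_k\cR_m\rho_m$ live on the same finite-dimensional system. We have $\nu_p(\rho_k)<M$, and their difference has $\nu_p$ at most $\eta_m$. Corollary~\ref{cor:cont} and monotonicity give
\[
E_F(\rho_k\ot\tau)\le E_F(\rho_m\ot\tau)+C(\eta_m+\eta_m^{1/7}).
\]
Let $k\to\infty$ and use Lemma~\ref{lem:exh}. We conclude that $g(\rho,\rho_m)\le C(\eta_m+\eta_m^{1/7})\to0$.
\end{proof}

\section{Main result}\label{s:main}

\begin{theorem}\label{thm:main}
Let $\cA,\cB$ be injective von Neumann algebras and let $\rho$ be a normal state on $\cA\bar\ot\cB$. Then
\begin{equation}\label{eq:chain}
\sup_{\sigma\prec\rho}E_C(\sigma)\le E_C(\rho)\le E_F^\infty(\rho)\le\sup_{\sigma\prec\rho}E_C(\sigma)+G(\rho).
\end{equation}
If $\rho$ is $p$-nuclear for some $p<1/3$, then
\begin{equation}\label{eq:main}
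E_C(\rho)=E_F^\infty(\rho)=\sup_{\sigma\prec\rho}E_C(\sigma)<\infty.
\end{equation}
\end{theorem}

We give three examples and two consequences before the proof.

\begin{example}
Take the massive free scalar field in its vacuum representation, and two double cones whose closures are spacelike separated. Their algebras are injective~\cite{BDF}. Let $\cM$ be the algebra of a slightly enlarged first cone. The vacuum is cyclic and separating for $\cM$ by the Reeh--Schlieder theorem. Modular $p$-nuclearity holds for every $0<p\le1$; Lechner and Sanders~\cite{LS} prove this for all quasi-free Hadamard states. By Proposition~\ref{prop:qft}, equation~\eqref{eq:main} holds for the vacuum at every positive separation.
\end{example}

\begin{example}
Take a local M\"obius covariant net on the circle with $\tr e^{-sL_0}<\infty$ for all $s>0$, and two intervals with disjoint closures. Let $I$ be the first interval and $\tilde I$ a slight enlargement. By~\cite{BDL07}, the operator $\Delta_{\tilde I}^{1/4}\Delta_I^{-1/4}$ equals $e^{-sL_0}$ for some $s>0$, up to unitary factors. The map $a\mapsto\Delta_I^{1/4}a\Omega$ is bounded, so modular $p$-nuclearity holds for every $0<p\le1$. Such nets are split and their local algebras are injective. Hence~\eqref{eq:main} again holds for the vacuum.
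\end{example}

\begin{example}
Send the two halves of a finite-dimensional state through arbitrary channels into infinite-dimensional Hilbert spaces. The output is $p$-nuclear for every $p$, although both marginal entropies may be infinite. So the theorem also covers type I states to which~\cite{YKHL} does not apply.
\end{example}

The first consequence is that the cost does not depend on how the continuum is approached.

\begin{corollary}\label{cor:limit}
Let $\rho$ be $p$-nuclear with $p<1/3$. Let $\cA_m\subset\cA$ and $\cB_m\subset\cB$ be increasing sequences of unital matrix subalgebras whose unions are weakly dense. Then $E_C(\rho|_{\cA_m\ot\cB_m})$ increases to $E_C(\rho)$.
\end{corollary}
\begin{proof}
The sequence is nondecreasing and bounded by $E_C(\rho)$. By Lemma~\ref{lem:kap} in the Appendix, each cutoff of $\rho$ is a limit, in a fixed dimension, of cutoffs of these restrictions. Since $E_C$ is continuous in a fixed dimension~\cite{Win}, the limit of the sequence is at least $\sup_{\sigma\prec\rho}E_C(\sigma)$. Now use~\eqref{eq:main}.
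\end{proof}

The second is a continuity bound for the cost with no dimension or energy in it.

\begin{corollary}\label{cor:holder}
Let $p<1/3$. If $\rho$ and $\rho'$ are states on $\cA\bar\ot\cB$ with $\nu_p(\rho),\nu_p(\rho')<M$, then
\[
|E_C(\rho)-E_C(\rho')|\le C_{p,M}\,\nu_p(\rho-\rho')^{1/7}.
\]
If both have operator Schmidt rank at most $r$, then $|E_C(\rho)-E_C(\rho')|\le C_r\|\rho-\rho'\|_1^{1/7}$.
\end{corollary}
\begin{proof}
Apply Corollary~\ref{cor:cont} to cutoffs $\Lambda\rho$ and $\Lambda\rho'$, replacing one copy at a time. Take the supremum over $\Lambda$ and use~\eqref{eq:main}. The linear term is absorbed because $\nu_p(\rho-\rho')\le2^{1/p}M$.

For the second claim, let $\varphi$ be Hermitian of operator Schmidt rank $r$. The real space $\{\varphi(\,\cdot\ot b):b=b^*\}$ has an Auerbach basis $f_1,\dots,f_r$. By the Hahn--Banach theorem, its coordinate functionals are given by Hermitian contractions $a_i\in\cA$. Then $\varphi=\sum_if_i\ot\varphi(a_i\ot\cdot\,)$, and Jordan decompositions give $\nu_p(\varphi)\le(4r)^{1/p}\|\varphi\|_1$. Apply this with $p=1/4$ to $\rho$, to $\rho'$, and to their difference, whose rank is at most $2r$.
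\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}

The last inequality in~\eqref{eq:chain} follows from Lemma~\ref{lem:tele} and the finite-dimensional formula~\eqref{eq:hht}. If $\rho$ is $p$-nuclear with $p<1/3$, then $G(\rho)=0$ by Proposition~\ref{prop:gap}. Some cutoff then has $g(\rho,\sigma)<\infty$, so $E_F^\infty(\rho)<\infty$ by Lemma~\ref{lem:tele}. It remains to prove the first two inequalities in~\eqref{eq:chain}.

\subsection{Direct part}

Fix $k$ with $E:=E_F(\rho^{\ot k})<\infty$, and fix $\epsilon>0$. We show that $E_C(\rho)\le(E+\epsilon)/k$. The protocol is the usual dilution~\cite{BBPS,HHT}. The extra point is that the cutoff must be removed as the number of copies grows.

Let $(\rho_m)$ be an exhaustion. Take an optimal ensemble for $\rho_m^{\ot k}$, with probabilities $q_y$ and unit vectors $\psi_y$. Let $s_{yi}$ be the squared Schmidt coefficients of $\psi_y$. Let $Z_m$ be the random variable that equals $-\log s_{yi}$ with probability $q_ys_{yi}$. Then $Z_m\ge0$ and $\mathbb EZ_m\le E$. After passing to a subsequence, $Z_m$ therefore converges in distribution to some $Z$ with $\mathbb EZ\le E$.

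Let $\delta_{n,m}$ be the probability that $n$ independent copies of $Z_m$ sum to at least $n(E+\epsilon)$. Define $\delta_n$ in the same way from $Z$. The law of large numbers gives $\delta_n\to0$, and the portmanteau theorem gives $\limsup_m\delta_{n,m}\le\delta_n$. Choose $m=m(n)$ so that
\[
\delta_{n,m}\le\delta_n+\frac1n,\qquad\|\cR_m\rho_m-\rho\|_1\le\frac1{n^2}.
\]

Alice draws $y_1,\dots,y_n$ independently from $q$. She truncates $\psi_{y_1}\ot\dots\ot\psi_{y_n}$ to the squared Schmidt coefficients exceeding $e^{-n(E+\epsilon)}$ and normalizes it, using a product vector if nothing remains. The result has Schmidt rank at most $e^{n(E+\epsilon)}$. She announces $y_1,\dots,y_n$ and shares the state with Bob by teleportation.

The average discarded weight is $\delta_{n,m}$, so the shared state is within $2\sqrt{\delta_{n,m}}$ of $\rho_m^{\ot kn}$ in trace norm. The parties then apply $\cR_m$ to each copy. The distance from $\rho^{\ot kn}$ is at most
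\[
2\sqrt{\delta_n+1/n}+k/n\longrightarrow0.
\]
If the number of copies wanted is not a multiple of $k$, they round it up and discard the surplus. Taking the infimum over $k$ and $\epsilon$ gives $E_C(\rho)\le E_F^\infty(\rho)$.

\subsection{Converse part}

Let $R$ be an achievable rate, with outputs $\tau_n$, and let $\sigma=\Lambda\rho$ be a cutoff. The protocol followed by $\Lambda^{\ot n}$ is a sum of products of completely positive maps between matrix algebras. So $\Lambda^{\ot n}\tau_n$ is a mixture of vectors of Schmidt rank at most $e^{nR}$, and $E_F(\Lambda^{\ot n}\tau_n)\le nR$.

Nielsen's continuity bound~\cite{Nie} says that states with local dimensions at most $d$ and trace distance $\epsilon$ have entanglements of formation within $O(\sqrt\epsilon\log d)+O(1)$ of each other. Here $\log d=O(n)$ and $\|\Lambda^{\ot n}\tau_n-\sigma^{\ot n}\|_1\to0$. Hence $E_F(\sigma^{\ot n})\le nR+o(n)$, and $E_C(\sigma)\le R$ by~\eqref{eq:hht}. This completes the proof.\qed

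\section{Conclusion}

For nuclear states on injective algebras, the entanglement cost equals the regularized entanglement of formation, and the limit of many copies commutes with the removal of the cutoff. The role that local entropy played in earlier proofs is taken over by the nuclearity of the correlations.

We have not proved~\eqref{eq:main} for all normal states, and our hypothesis neither implies nor follows from finite local entropy. The threshold $1/3$ and the exponent $1/7$ are not optimized.

Removing the hypothesis altogether would have a strong consequence in finite dimensions: a universal bound $E_F\le c\,(1+E_C)$, which to our knowledge is open. Indeed, if no such bound holds, choose states $\rho_k$ with $E_F(\rho_k)\ge4^k(1+E_C(\rho_k))$. Mix them with weights $q_k$ proportional to $2^{-k}/(1+E_C(\rho_k))$, and give the label $k$ to both parties. The mixture has $E_F^\infty=\infty$. Yet, by convexity and continuity of the finite-dimensional cost, each of its cutoffs costs at most $\sum_kq_kE_C(\rho_k)<\infty$.

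\begin{thebibliography}{99}

\bibitem{HHT} P.~Hayden, M.~Horodecki and B.~Terhal. The asymptotic entanglement cost of preparing a quantum state. \emph{J. Phys. A} 34:6891, 2001.

\bibitem{BDSW} C.~Bennett, D.~DiVincenzo, J.~Smolin and W.~Wootters. Mixed-state entanglement and quantum error correction. \emph{Phys. Rev. A} 54:3824, 1996.

\bibitem{YKHL} H.~Yamasaki, K.~Kuroiwa, P.~Hayden and L.~Lami. Entanglement cost for infinite-dimensional physical systems. arXiv:2401.09554.

\bibitem{BDF} D.~Buchholz, C.~D'Antoni and K.~Fredenhagen. The universal structure of local algebras. \emph{Commun. Math. Phys.} 111:123, 1987.

\bibitem{BW} D.~Buchholz and E.~Wichmann. Causal independence and the energy-level density of states in local quantum field theory. \emph{Commun. Math. Phys.} 106:321, 1986.

\bibitem{BDL90} D.~Buchholz, C.~D'Antoni and R.~Longo. Nuclear maps and modular structures I. \emph{J. Funct. Anal.} 88:233, 1990.

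\bibitem{Shi22} M.~Shirokov. Close-to-optimal continuity bound for the von Neumann entropy and other quasi-classical applications of the Alicki--Fannes--Winter technique. arXiv:2207.08791.

\bibitem{Yam} H.~Yamasaki. Quantum information decoupling beyond finite dimensions. arXiv:2607.26123.

\bibitem{Kur} K.~Kuroiwa. Entanglement formation under local operations and restricted communication in infinite dimension. arXiv:2612.23230.

\bibitem{Nie} M.~Nielsen. Continuity bounds for entanglement. \emph{Phys. Rev. A} 61:064301, 2000.

\bibitem{Win} A.~Winter. Tight uniform continuity bounds for quantum entropies. \emph{Commun. Math. Phys.} 347:291, 2016.

\bibitem{LSWW} L.~van Luijk, A.~Stottmeister, R.~Werner and H.~Wilming. Pure state entanglement and von Neumann algebras. arXiv:2409.17739.

\bibitem{Gao} L.~Gao. A generalized quantum Stein lemma on von Neumann algebras. arXiv:2610.02134.

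\bibitem{Nar} H.~Narnhofer. Entanglement, split and nuclearity in quantum field theory. \emph{Rep. Math. Phys.} 50:111, 2002.

\bibitem{HS} S.~Hollands and K.~Sanders. Entanglement measures and their properties in quantum field theory. arXiv:1702.04924.

\bibitem{PW} L.~Panebianco and B.~Wegener. Entanglement entropy in CFT and modular nuclearity. arXiv:2108.09074.

\bibitem{LX} R.~Longo and F.~Xu. Von Neumann entropy in QFT. arXiv:1911.09390.

\bibitem{Con} A.~Connes. Classification of injective factors. \emph{Ann. of Math.} 104:73, 1976.

\bibitem{Tak} M.~Takesaki. \emph{Theory of Operator Algebras II, III}. Springer, 2003.

\bibitem{Shi16} M.~Shirokov. Squashed entanglement in infinite dimensions. arXiv:1507.08964.

\bibitem{Bra} S.~Bravyi. Upper bounds on entangling rates of bipartite Hamiltonians. \emph{Phys. Rev. A} 76:052319, 2007.

\bibitem{VMV} K.~Van Acoleyen, M.~Mari\"en and F.~Verstraete. Entanglement rates and area laws. \emph{Phys. Rev. Lett.} 111:170501, 2013.

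\bibitem{Gla} G.~Glaeser. Racine carr\'ee d'une fonction diff\'erentiable. \emph{Ann. Inst. Fourier} 13:203, 1963.

\bibitem{LS} G.~Lechner and K.~Sanders. Modular nuclearity: a generally covariant perspective. arXiv:1511.09027.

\bibitem{BDL07} D.~Buchholz, C.~D'Antoni and R.~Longo. Nuclearity and thermal states in conformal field theory. \emph{Commun. Math. Phys.} 270:267, 2007.

\bibitem{BBPS} C.~Bennett, H.~Bernstein, S.~Popescu and B.~Schumacher. Concentrating partial entanglement by local operations. \emph{Phys. Rev. A} 53:2046, 1996.

\end{thebibliography}

\appendix
\section{Cutoffs through subalgebras}

\begin{lemma}\label{lem:kap}
Let $\cA_m$ and $\cB_m$ be as in Corollary~\ref{cor:limit}. Every cutoff of $\rho$ is a limit of cutoffs of the states $\rho|_{\cA_m\ot\cB_m}$ with the same output dimensions.
\end{lemma}
\begin{proof}
A channel from $\cA$ to $M_d$ corresponds to a positive matrix $(c_{ij})\in M_d(\cA)$ with $\sum_ic_{ii}=1$. By Kaplansky's density theorem, this matrix is the strong limit of a bounded net of positive matrices $(c'_{ij})$, each over some $\cA_m$. Put $u=\sum_ic'_{ii}$ and $v=\max(u,1)^{-1/2}$. Both tend strongly to $1$, and $vuv\le1$. Hence
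\[
c''_{ij}=v\,c'_{ij}\,v+\delta_{i1}\delta_{j1}(1-vuv)
\]
defines a channel from $\cA_m$ to $M_d$, and $c''_{ij}\to c_{ij}$ strongly. Do the same on Bob's side. Tensor products of bounded strongly convergent nets converge strongly, and $\rho$ is normal. So the matrix entries of the resulting cutoffs converge to those of the given one.
\end{proof}

\end{document}
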